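# Generalized hydrodynamics of the one-dimensional Hubbard model: Flux criterion for stationary clogging and coexistence of charge and spin clogging

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a half-filled Hubbard chain is joined to a doped one, the charge current through the junction can vanish at long times while energy keeps flowing. Nozawa and Tsunetsugu found this *stationary clogging* numerically. They proposed that it occurs when the doped side has the higher density $n_0$ of real-$k$ quasiparticles. We study two issues analytically within generalized hydrodynamics. The first is the criterion. We derive a test, valid at every repulsion $u$ and all temperatures, that compares one-way fluxes instead of densities. It becomes exact at strong coupling, and also at low temperatures for every $u$. In the latter limit, clogging occurs when $(1-n_0)\sqrt T$ is larger on the half-filled side. At infinite temperature the threshold chemical potential is quadratic in a weak field, whereas the density rule makes it linear. The density rule is thus neither necessary nor sufficient, for any $u>0$. The second issue is the coexistence of stationary charge and spin clogging, which was not seen numerically. We prove that it occurs for every $u>0$.

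## I. Introduction

Quasiparticles in integrable chains do not decay, and this allows forms of transport that ordinary metals do not show. Generalized hydrodynamics (GHD) describes them on large scales [1,2]. Its simplest setting is the partitioning protocol, in which a left (L) and a right (R) reservoir are joined at $x=t=0$ and the local state depends only on $\xi=x/t$.

The Hubbard chain is solvable by the Bethe ansatz [3–5], and its GHD was formulated by Ilievski and De Nardis [6]. Nozawa and Tsunetsugu showed that a half-filled reservoir is bordered by a *clogged* region, which carries energy but no charge [7]. They later found that this region can cover the junction $\xi=0$, and so persist forever [8] (see Ref. [9] for a review). From numerical solutions at $u=2$ they inferred the criteria

$$
n_0^{\rm R}>n_0^{\rm L}\qquad\text{(charge clogging, }\mu_{\rm L}=0>\mu_{\rm R}),\tag{1a}
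$$

$$
n_0^{\rm R}<n_0^{\rm L}\qquad\text{(spin clogging, }B_{\rm L}=0<B_{\rm R}).\tag{1b}
$$

They never observed both kinds in one stationary state. To our knowledge, these criteria have been neither derived nor corrected since.

Several earlier ideas bear on the problem. In the XXZ chain, a magnetization front travels with the longest strings [10]. In the Hubbard model at infinite repulsion, the spin pattern is frozen and moves with the particles [11,12]. A similar picture underlies the semiclassical theory of fronts in dilute gapped gases [13,14]. These works suggest that a flux should matter. At finite $u$, however, the pattern is not frozen, and strings with length of the order of the inverse field dominate transport near a symmetric state [15–17]. The difficulty is to control all string lengths at once.

In this paper we do so with a comparison principle, and we address two issues. The first is the correct criterion. We obtain the general flux test (19), the asymptotically exact thresholds (20) and (26), and the two-sided estimate (28) at infinite temperature. The second issue is coexistence, which we establish for every $u$. We take the GHD and thermodynamic Bethe ansatz (TBA) equations as given and use no numerical input.

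This paper is organized as follows. Section II sets up the equations and the comparison method. Section III treats the criterion, and Sec. IV treats coexistence. Section V gives the conclusions.

## II. Model and Method

### A. Stationary state

We use the conventions of Refs. [7,8]:

$$
\hat H=-\sum_{j,\sigma}(\hat c^\dagger_{j\sigma}\hat c_{j+1,\sigma}+{\rm H.c.})
+4u\sum_j\Big[(\hat n_{j\uparrow}-\tfrac12)(\hat n_{j\downarrow}-\tfrac12)-\tfrac14\Big]-\mu\hat N-2B\hat S^z .\tag{2}
$$

Each reservoir has $\beta=1/T$, $\mu\le0$, and $B\ge0$. We write $\bar\mu=\beta\mu$ and $\bar B=\beta B$, and keep these finite when $\beta=0$.

The label $a=0$ denotes real $k$. The labels $a=p$ and $a=-p$ denote $\Lambda$ strings and $k$-$\Lambda$ strings of length $p\ge1$. Each type has a total density $\rho_a^t>0$, a filling $\vartheta_a=1-\bar\vartheta_a$, and a dressed velocity $v_a$. Quantities without a reservoir label refer to $\xi=0$ unless stated otherwise.

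Stationary charge clogging means $n=1$ and $j_n=0$. Stationary spin clogging means $m=0$ and $j_m=0$. The energy current $j_e$ is treated in Sec. II D.

We write $[y]_\pm=\max(\pm y,0)$, $\|\cdot\|$ for the $L^1$ norm, and $*$ for convolution. The kernels are

$$
P_p(x)=\frac{pu/\pi}{(pu)^2+x^2},\qquad s(x)=\frac1{4u\cosh(\pi x/2u)},\qquad G=s*P_1 .
$$

They satisfy $\int s=\int G=\frac12$ and $s*(P_{p-1}+P_{p+1})=P_p$, where $P_0=\delta$. The kernel $G$ is even and decreases with $|x|$. We have $G(0)=\ln2/(2\pi u)$ and $\chi\equiv\int_{-1}^1G<\frac12$. Also,

$$
e^{-\pi|x|/2u}\le s(\Lambda-x)/s(\Lambda)\le e^{\pi|x|/2u}.\tag{3}
$$

The functions $g=x/(\pi\sqrt{1-x^2})$ and $w=4\sqrt{1-x^2}$ are set to zero for $|x|\ge1$.

At $\xi=0$, right movers have the filling $\vartheta_a^{\rm L}$ and left movers have $\vartheta_a^{\rm R}$. In terms of $\phi_a=\rho_a^tv_a$, the hole current of type $a$ is therefore

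$$
N_a(\phi_a)\equiv\bar\vartheta_a^{\rm L}[\phi_a]_+-\bar\vartheta_a^{\rm R}[\phi_a]_- .
$$

We denote it by $h_a$ for $a\ne0$. The decoupled dressing equations [5–7] read

$$
\phi_0(k)=\frac{\sin k}{\pi}+\cos k\,F(\sin k),\qquad F=2G*g-s*(h_1+h_{-1}),\tag{4}
$$

together with two *towers*, one for each sign of $a$. Dropping this sign, each tower has the form

$$
\phi_p=s*(h_{p-1}+h_{p+1}),\qquad h_p=N_p(\phi_p)\quad(p\ge1),\qquad h_0\equiv f .\tag{5}
$$

The sources of the charge tower ($a<0$) and the spin tower ($a>0$) are

$$
f_c(x)=\sum_{k:\,\sin k=x}\frac{N_0(\phi_0(k))}{|\cos k|},\qquad f_s=2g-f_c .\tag{6}
$$

Sequences in a tower are taken to be bounded in $L^1$, as they are for bounded velocities. The densities $\rho_a^t$ obey the same equations at fixed fillings, with $\sin k/\pi$ replaced by $1/2\pi$ and $2g$ by $1/(\pi\sqrt{1-x^2})$. The observables follow from the standard sum rules [7,10], with $p\to\infty$:

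$$
j_n=-\lim\!\int\! h_{-p},\quad 2j_m=\lim\!\int\! h_p,\quad 1-n=\lim\!\int\!\rho^t_{-p},\quad 2m=\lim\!\int\!\rho^t_p .\tag{7}
$$

### B. Comparison principle

Call a sequence a subsolution (supersolution) if the first equality in Eq. (5) holds with $\le$ ($\ge$). *Every subsolution lies below every supersolution.*

To see this, let $d_p$ be the norm of the positive part of their difference, and set $d_0=0$. Since $0\le N_p'\le1$, we have $2d_p\le d_{p-1}+d_{p+1}$. A nonnegative convex sequence that starts at zero and grows sublinearly must vanish. The same proof works in the supremum norm, and for a tower started at any level.

The sequences $-P_p*[f]_-$ and $P_p*[f]_+$ are a sub- and a supersolution. Monotone iteration between them gives the unique solution of Eq. (5). If $\tilde\phi_p$ solves the tower with source $\tilde f$, then $\tilde\phi_p\pm P_p*[f-\tilde f]_\pm$ are a super- and a subsolution for the source $f$. Hence

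$$
-P_p*[f-\tilde f]_-\le h_p-\tilde h_p\le P_p*[f-\tilde f]_+ .\tag{8}
$$

Each tower contributes $G*f-s*h_1$ to $F$. By Eq. (8), this contribution changes by at most $G*|\delta f|$ when the source changes by $\delta f$. Equation (6) gives $|\delta f_c|+|\delta f_s|=2|\delta F|$. Equations (4)–(6) therefore define a contraction for $F$ in $L^1(-1,1)$, with constant $2\chi<1$, and have exactly one solution. (A fixed-point approach to GHD was developed in Ref. [18].)

Taking $\tilde f=0$ gives $|F|\le G*(|f_c|+|f_s|)$. We also have $\|f_c\|+\|f_s\|=\|\phi_0\|\le4/\pi+2\int_{-1}^1|F|$. It follows that

$$
\|\phi_0\|\le\frac4{\pi(1-2\chi)},\qquad \pi|F|\le\tau\equiv\frac{2\ln2}{\pi u(1-2\chi)} .\tag{9}
$$

Equation (5) also gives $\|h_{p-1}\|+\|h_{p+1}\|-2\|h_p\|\ge2\|\vartheta_p\phi_p\|$. Thus $\|h_p\|$ is convex and bounded, and so nonincreasing. With $H_p=\int h_p$, summation by parts yields

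$$
\sum_pp\,\|\vartheta_p\phi_p\|<\infty,\qquad H_p=H_\infty+2\sum_{l>p}(l-p)\int\vartheta_l\phi_l .\tag{10}
$$

### C. Thermal reservoirs

Define the holon and spinon energies

$$
E_c(k)=2\cos k+2u+(G*w)(\sin k),\qquad E_s=s*w .
$$

The TBA equations for $\eta_a=\bar\vartheta_a/\vartheta_a$ in one reservoir are [4,5]

$$
\ln\eta_0=-\beta E_c+\Big(s*\ln\frac{1+\eta_{-1}}{1+\eta_1}\Big)(\sin k),\tag{11}
$$

$$
\ln\eta_{\pm p}=s*\big[\ln(1+\eta_{\pm(p-1)})+\ln(1+\eta_{\pm(p+1)})\big].\tag{12}
$$

For $p=1$, the first term in the bracket is replaced by a function $\ell_\pm$ supported on $[-1,1]$:

$$
\ell_-(\sin k)=\ln\frac{1+\eta_0(\pi-k)}{1+\eta_0(k)}\quad(|k|\le\tfrac\pi2),\qquad \ell_+=\ell_--\beta w .
$$

The boundary condition is $p^{-1}\ln\eta_{\pm p}\to2b_\pm$ uniformly in $\Lambda$, where $b_+=\bar B$ and $b_-=|\bar\mu|$. Equation (11) gives $\eta_0(\pi-k)=e^{4\beta\cos k}\eta_0(k)$, so $\ell_+\le0\le\ell_-$.

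At $\beta=0$ the solution is $\vartheta^{(0)}_{\pm p}=\sinh^2b_\pm/\sinh^2[(p+1)b_\pm]$. For general $\beta$, put $\vartheta_a=e^{-\delta_a}\vartheta_a^{(0)}$. Subtract the two versions of Eq. (12) and apply the mean value theorem to $\ln(1+e^y)$. Then $\delta_{\pm p}$ satisfies a linear tower with source $\ell_\pm$ and coefficients in $(0,1)$. Comparison in the supremum norm gives

$$
0\le\delta_{-p}\le P_p*\ell_-,\qquad P_p*\ell_+\le\delta_p\le0,\qquad |\delta_{\pm p}|\le\frac{2\beta}{pu}.\tag{13}
$$

String fillings are thus of order $p^{-2}$ if $b_\pm=0$, and exponentially small in $p$ otherwise. Inserting Eq. (13) in Eq. (11), we obtain

$$
\eta_0=z\,e^{-2\beta\cos k-\varrho},\qquad z=e^{-2\beta u}\frac{\cosh\bar\mu}{\cosh\bar B},\qquad0\le\varrho\le\frac{\beta\ln2}{u}.\tag{14}
$$

### D. Sign test and energy current

Let $\mu_{\rm L}=0>\mu_{\rm R}$. In the charge tower, for any one $p\ge0$,

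$$
s*h_p>0\text{ everywhere}\ \Rightarrow\ n=1,\ j_n=0;\qquad s*h_p<0\text{ everywhere}\ \Rightarrow\ j_n>0 .\tag{15}
$$

In the first case, zero is a subsolution above level $p$, so $h_l\ge0$ for $l>p$. Equation (5) then gives $\phi_l>0$ by induction. All these strings come from the left and have $\vartheta_l\ge{\rm const}/l^2$. The convergence in Eq. (10) forces $\liminf\|\phi_l\|=0$, so $j_n=0$. The same argument for the density tower gives $n=1$.

In the second case, $\phi_l<0$ for all $l>p$. Equation (10) gives

$$
|H_l|\le|H_\infty|+2|H_l|\sum_{l'>l}l'\sup\vartheta^{\rm R}_{l'} .
$$

The sum is below $\frac12$ for large $l$, so $H_\infty<0$ and $j_n>0$. The spin tower obeys the same test when $B_{\rm L}=0<B_{\rm R}$, with $j_m<0$ in the second case.

The energy current is constrained by the entropy balance. Before decoupling, the dressing and TBA equations have the forms $\phi=\phi^{\rm bare}+\mathsf K(\vartheta\phi)$ and $\ln\eta=\beta\varepsilon+\mathsf K^{\top}\ln\bar\vartheta$. Here $\varepsilon$ is the bare energy, including the $\mu$ and $B$ terms. Pair the TBA equation of reservoir $\alpha$ with the stationary $\vartheta\phi$. The sums converge absolutely by Eqs. (10) and (13), and $\phi^{\rm bare}$ drops out by parity. This gives

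$$
\beta_\alpha j_e-\bar\mu_\alpha j_n-2\bar B_\alpha j_m=-\sum_a\int\phi_a(\vartheta_a\ln\vartheta_a^\alpha+\bar\vartheta_a\ln\bar\vartheta_a^\alpha).
$$

If $j_n=j_m=0$, the difference of the two reservoirs is

$$
(\beta_{\rm R}-\beta_{\rm L})j_e=\sum_a\int\Big\{[\phi_a]_+\mathcal S(\vartheta_a^{\rm L}\|\vartheta_a^{\rm R})+[\phi_a]_-\mathcal S(\vartheta_a^{\rm R}\|\vartheta_a^{\rm L})\Big\},\tag{16}
$$

where $\mathcal S\ge0$ is the binary relative entropy. The right side is positive whenever the first case of Eq. (15) holds, so energy does flow. This covers $B_{\rm L}=B_{\rm R}=0$, where $j_m=0$ follows from Eq. (10) as above.

## III. Stationary clogging

Throughout this section, $\mu_{\rm L}=0>\mu_{\rm R}$ unless spin clogging is meant.

### A. Flux test

Define the weighted fluxes of real-$k$ holes that leave the two reservoirs:

$$
J^{\rm L}_\pm=\int dk\,e^{\pm\pi|\sin k|/2u}\,\bar\vartheta^{\rm L}_0[\phi_0]_+,\qquad
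J^{\rm R}_\pm=\int dk\,e^{\pm\pi|\sin k|/2u}\,\bar\vartheta^{\rm R}_0[\phi_0]_- .\tag{17}
$$

Equations (3) and (6) give

$$
J^{\rm L}_--J^{\rm R}_+\le(s*f_c)/s\le J^{\rm L}_+-J^{\rm R}_- .\tag{18}
$$

Applying Eq. (15) with $p=0$, we find for all couplings, temperatures, and fields

$$
J^{\rm L}_->J^{\rm R}_+\ \Rightarrow\ \text{stationary charge clogging},\qquad J^{\rm L}_+<J^{\rm R}_-\ \Rightarrow\ j_n>0 .\tag{19}
$$

The test can be applied without solving GHD. By Eq. (9) and the evenness of $\bar\vartheta_0^\alpha$, both $J^\alpha_\pm$ lie between the equilibrium integrals

$$
\Phi^\alpha_\pm=\int_{-\pi}^{\pi}\frac{dk}\pi\,e^{\pm\pi|\sin k|/2u}\,\bar\vartheta_0^\alpha\,\big[\sin k\pm\tau|\cos k|\big]_+ .
$$

For spin clogging, $\bar\vartheta_0$ is replaced by $\vartheta_0$. We now show that the gap between the two conditions in Eq. (19) closes in two limits.

### B. Low temperatures at any coupling

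Fix $u>0$ and let $\Delta=\min E_c$. Let both temperatures be of the same order $T\to0$, with $\bar B_{\rm L}$ and $\bar B_{\rm R}$ bounded and $|\mu_{\rm R}|\le\mu_*<\Delta$. Define

$$
X=\ln\frac{(1-n_0^{\rm L})\sqrt{T_{\rm L}}}{(1-n_0^{\rm R})\sqrt{T_{\rm R}}}.\tag{20}
$$

*There is a constant $C$ such that, for small $T$, stationary charge clogging occurs if $X>C\sqrt T$, and $j_n>0$ if $X<-C\sqrt T$.*

We first locate the minimum of $E_c$. For $\cos k\le0$,

$$
E_c(k)=\frac2\pi\int_{|y|>1}\frac{|y|\,dy}{\sqrt{y^2-1}}\,\ln\coth\frac{\pi|y-\sin k|}{4u}.\tag{21}
$$

To verify this, consider $V(\zeta)=2|{\rm Re}\sqrt{1-\zeta^2}|$ in the strip $|{\rm Im}\,\zeta|<u$. Its Laplacian is a line density $4|y|/\sqrt{y^2-1}$ on the real cuts $|y|>1$. The harmonic function with the same boundary values equals $2u+G*w$ on the real axis. Their difference is the Green potential (21), since the Green function on the axis is $(2\pi)^{-1}\ln\coth(\pi|x|/4u)$. At $k=\pi$ this is the known formula for the Mott gap [3,19].

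Equation (21) is positive, even, and strictly convex in $\sin k$. The branch $\cos k>0$ lies higher by $4\cos k$. Thus $E_c$ has a unique minimum $\Delta>0$ at $k=\pi$, and $E_c''(\pi)>0$.

Next we estimate the fillings in a reservoir. Equation (11) can be written as

$$
\ln\eta_0=-\beta E_c+\ln(2\cosh\bar\mu)+s*\delta_{-1}-s*\ln(1+\eta_1).
$$

Let $Z=\max\eta_0$. Equation (13) gives $0\le s*\delta_{-1}\le\frac12\ln(1+Z)$. Hence $Z\le2\cosh\bar\mu\;e^{-\beta\Delta}\sqrt{1+Z}$, so $Z$ is exponentially small.

Equation (12), with $\delta_2\le0$, now gives $\eta_1\le{\rm const}\,e^{-\beta E_s}$. By Eq. (3), $E_s\ge cs$ for some $c>0$. Both $\int s\,e^{-c\beta s}$ and $\sup s\,e^{-c\beta s}$ are $O(T)$. Therefore, uniformly in $k$ and $\Lambda$,

$$
\bar\vartheta_0=2\cosh\bar\mu\;e^{-\beta E_c}[1+O(T)],\qquad \bar\vartheta_1\le{\rm const}\,e^{-c\beta s},\qquad s\,\bar\vartheta_1=O(T).\tag{22}
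$$

In the stationary state, $\|h_{-1}\|\le\|f_c\|$ is then exponentially small. Equations (3), (9), and (22) give $s*h_1=O(T)$ on $[-1,1]$. Since $w'=-4\pi g$, Eq. (4) becomes

$$
\phi_0=-E_c'(k)/2\pi+O(T).
$$

The holes are confined to $|k-\pi|\sim\sqrt T$, where the weights in Eq. (17) tend to one. Laplace's method gives

$$
J^\alpha_\pm=\frac{T_\alpha}{\pi}\cosh\bar\mu_\alpha\;e^{-\Delta/T_\alpha}\,[1+O(\sqrt T)].\tag{23}
$$

The same estimates give $\rho_0^t=\rho^{\rm gs}+O(T)$ in each reservoir. The ground-state density [3] at the minimum is

$$
\rho^{\rm gs}(\pi)=\frac1{2\pi}\int_0^\infty J_0(\omega)\tanh(u\omega)\,d\omega=\frac1{\pi u}\sum_{j\ge0}K_0\Big(\frac{(2j+1)\pi}{2u}\Big)>0,
$$

where $J_0$ and $K_0$ are Bessel functions. Using $\int\rho_0^t=1$, we obtain

$$
1-n_0^\alpha=2\rho^{\rm gs}(\pi)\cosh\bar\mu_\alpha\;e^{-\Delta/T_\alpha}\sqrt{2\pi T_\alpha/E_c''(\pi)}\,[1+O(T)].\tag{24}
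$$

Thus $J^\alpha_\pm$ equals $(1-n_0^\alpha)\sqrt{T_\alpha}\,[1+O(\sqrt T)]$ times a factor that depends only on $u$. Equation (19) completes the proof.

The threshold $X=0$ is Knudsen's condition for balanced effusion between two gases [20]. For fixed $T_{\rm L}/T_{\rm R}>1$ it lies inside the Mott gap, at

$$
|\mu_{\rm R}|=\Delta\Big(1-\frac{T_{\rm R}}{T_{\rm L}}\Big)+T_{\rm R}\ln\frac{2T_{\rm L}}{T_{\rm R}}+O(T^{3/2}).\tag{25}
$$

Any fixed ratio $(1-n_0^{\rm R})/(1-n_0^{\rm L})$ between $1$ and $\sqrt{T_{\rm L}/T_{\rm R}}$ gives clogging, although $n_0^{\rm R}<n_0^{\rm L}$. Hence Eq. (1a) is not necessary, for any $u$. It misplaces the threshold (25) by only $\frac12T_{\rm R}\ln(T_{\rm L}/T_{\rm R})$, which a coarse scan of $\mu_{\rm R}$ can miss.

### C. Strong coupling at any temperature

With $z$ from Eq. (14), define for each reservoir

$$
\Phi=\frac1{2\pi\beta}\ln\frac{1+ze^{2\beta}}{1+ze^{-2\beta}}.\tag{26}
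$$

*Let $\beta_{\rm L},\beta_{\rm R}\le\beta_*$. There is a constant $C(\beta_*)$ such that, for large $u$, stationary charge clogging occurs if $\ln(\Phi^{\rm L}/\Phi^{\rm R})>C/u$, and $j_n>0$ if $\ln(\Phi^{\rm L}/\Phi^{\rm R})<-C/u$. This holds uniformly in $\mu_{\rm R}$, $B_{\rm L}$, and $B_{\rm R}$. For spin clogging, $\Phi$ is replaced by $2/\pi-\Phi$.*

To prove this, put $\nu=z/(z+e^{2\beta\cos k})$. By Eq. (14), both $\bar\vartheta_0/\nu$ and $\vartheta_0/(1-\nu)$ are $1+O(1/u)$. The functions $\nu$ and $1-\nu$ vary with $k$ by at most a factor $e^{4\beta}$, and $\tau=O(1/u)$. Hence

$$
\Phi_\pm=[1+O(1/u)]\int_0^\pi\frac{dk}{\pi}\,\nu\sin k=[1+O(1/u)]\,\Phi .
$$

The spin case is identical with $1-\nu$, and Eq. (19) applies.

At fixed positive $\beta_{\rm L}$ and $\beta_{\rm R}$, the threshold has $z\to0$ on both sides as $u\to\infty$. Since $\rho_0^t=1/2\pi+O(1/u)$, we have $1-n_0\simeq zI_0(2\beta)$, with $I_0$ the modified Bessel function. The threshold becomes

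$$
\frac{1-n_0^{\rm R}}{1-n_0^{\rm L}}=\frac{\bar v(\beta_{\rm L})}{\bar v(\beta_{\rm R})},\qquad \bar v(\beta)=\frac{2\sinh2\beta}{\pi\beta I_0(2\beta)} .\tag{27}
$$

Here $\bar v$ is the mean speed of a hole. For the temperatures $(\beta_{\rm L},\beta_{\rm R})=(0.5,2)$ used in Ref. [8], the limiting ratio is about $1.54$, whereas Eq. (1a) gives $1$.

### D. High temperatures at any coupling

Let $\beta_{\rm L}=\beta_{\rm R}=0$ and $\bar\mu_{\rm L}=\bar B_{\rm L}=0$. Write $\bar\mu$ and $\bar B$ for the right parameters, and put

$$
\epsilon=n_0^{\rm R}-n_0^{\rm L}=\frac{\cosh\bar B-\cosh\bar\mu}{2(\cosh\bar B+\cosh\bar\mu)} .
$$

The mean hole speeds are now equal, and yet Eq. (1a) fails. *For every $u>0$,*

$$
\begin{aligned}
\epsilon<c_u\min(1,|\bar\mu|)\ &\Rightarrow\ j_n>0,\\
\epsilon\ge C_u\min(1,|\bar\mu|)\ &\Rightarrow\ \text{stationary charge clogging},
\end{aligned}\tag{28}
$$

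*where*

$$
c_u=\frac{1-2\chi}{144\,u(1+u^{-2})^2},\qquad C_u=\frac{1000\pi(1+u^{-1})e^{8/u}}{u}.
$$

The constants are not optimized. Both scale as $1/u$ at large $u$, so the order of the window in Sec. III C cannot be improved. For weak bias, $\epsilon\simeq(\bar B^2-\bar\mu^2)/8$. The threshold is therefore at $|\bar\mu|$ of order $\bar B^2$, and not at $|\bar\mu|=\bar B$.

We begin with formulas common to both parts. Equation (6) becomes

$$
f_c=(1-\epsilon)g+\epsilon M,\qquad \frac2\pi\le\int M\le\frac2{\pi(1-2\chi)},\tag{29}
$$

where $M=\max(|g|,|F|)$ on $(-1,1)$. The upper bound follows from $2\int M=\|\phi_0\|$ and Eq. (9).

In the charge tower, put $\phi_p=(p+1)^2U_p$, $W_p=p(p+2)$, and $\gamma_p=1-(p+1)^2\vartheta_p^{\rm R}\ge0$, with $\gamma_0=0$. Then $h_p=W_pU_p-\gamma_p[U_p]_-$, and Eq. (5) reads

$$
\begin{aligned}
(\mathcal DU)_p&\equiv(p+1)^2U_p-s*(W_{p-1}U_{p-1}+W_{p+1}U_{p+1})\\
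&=\delta_{p1}\,s*f_c-s*\big(\gamma_{p-1}[U_{p-1}]_-+\gamma_{p+1}[U_{p+1}]_-\big).
\end{aligned}\tag{30}
$$

With $r_p=\sqrt{p^2+(\Lambda/u)^2}$, define

$$
Q_p=\frac1{2(p+1)}\Big(\frac{P_p}{p}-\frac{P_{p+2}}{p+2}\Big)=\frac{2}{\pi u\,r_p^2r_{p+2}^2}.
$$

The relation $s*(P_{p-1}+P_{p+1})=P_p$ gives $(\mathcal DQ)_p=\delta_{p1}s$. Thus $Q_p*f_c$ is a supersolution, and $U_p\le Q_p*f_c$.

**Absence of clogging.** Let $Y_p=\|[\phi_p]_-\|$ and $\Omega_p=W_{p+1}H_p-W_pH_{p+1}$. Integrating Eq. (5) gives

$$
\Omega_p=3H_0-2\sum_{l\le p}\gamma_lY_l .
$$

Assume $j_n\le0$, that is, $H_\infty\ge0$. We claim that every $\Omega_p\ge0$. Since $H_p$ is bounded and $\Omega_p$ is nonincreasing,

$$
H_p=W_p\sum_{l\ge p}\frac{\Omega_l}{W_lW_{l+1}}\le\frac{\Omega_p}{3(p+1)} .
$$

One negative $\Omega_p$ would therefore give $H_l\le-{\rm const}/l$ for all large $l$. But Eq. (10) gives $H_l\ge-2\sum_{l'>l}l'\vartheta^{\rm R}_{l'}Y_{l'}$, which is exponentially small. This proves the claim, and so

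$$
3H_0\ge2\sum_p\gamma_pY_p .\tag{31}
$$

In particular $H_0=\epsilon\int M\ge0$, so $0\le\epsilon<\frac12$.

Now integrate $U_p\le Q_p*f_c$ over $\Lambda<0$. The odd part of the source obeys

$$
-\int_{-\infty}^0Q_p*g=\int_0^1dx\,g(x)\int_{-x}^xQ_p\ge\tfrac12Q_p(1).
$$

The term $\epsilon M$ contributes at most $H_0\int Q_p$, and $\int Q_p=1/[p(p+1)(p+2)]$. Hence

$$
Y_p\ge\frac{\kappa}{2(p+1)^2}-\frac{p+1}{p(p+2)}H_0,\qquad \kappa=\frac1{\pi u(1+u^{-2})^2}.
$$

Let $l=\max(2,\lceil1/|\bar\mu|\rceil)$. For $y=p+1\ge l$,

$$
\frac{\sinh y\bar\mu}{y\sinh\bar\mu}\ge1+\frac{(y^2-1)\bar\mu^2}{6}\ge\frac98,
$$

so $\gamma_p>\frac15$. Keeping only $l\le y<2l$ in Eq. (31) gives $3H_0\ge\frac25(\kappa/4l-\frac43H_0)$. Thus $H_0\ge\kappa/(36l)$. Together with Eq. (29) and $l\le2/\min(1,|\bar\mu|)$, this gives $\epsilon\ge c_u\min(1,|\bar\mu|)$. The first line of Eq. (28) follows.

**Presence of clogging.** We have $|\partial_\Lambda\ln Q_p|\le4/(ur_p)$. A shift of $\Lambda$ by at most one changes $Q_p$ by at most a factor $e^{4/u}$, and $r_p$ by at most a factor $1+1/u$. Using $\int g=0$ and $\int|xg|=\frac12$, we obtain

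$$
Q_p*f_c\ge\Big(2A\epsilon-\frac D{r_p}\Big)Q_p,\qquad A=\frac{e^{-4/u}}\pi,\qquad D=\frac{2(1+u^{-1})e^{4/u}}u .
$$

Note that $C_u=500D/A$, and put $r_*=D/(A\epsilon)$.

If $r_*\le1$, then $Q_p*f_c$ is positive and solves Eq. (30), so Eq. (15) gives clogging. This covers $|\bar\mu|\ge1$. Otherwise, set $t_0=\lceil r_*\rceil+1\le3r_*$ and

$$
\underline U_p=Q_p*f_c-\frac{A\epsilon}{t_0}\sum_{t=1}^{t_0}Q_{p+t}\ \ge\ \Big(A\epsilon-\frac D{r_p}\Big)Q_p .\tag{32}
$$

Its negative part is at most $(2/\pi u)Dr_p^{-5}$ and vanishes unless $r_p<r_*$.

We show that $\underline U$ is a subsolution. The recursion for $Q$ gives, for $t\ge1$,

$$
(\mathcal DQ_{\cdot+t})_p=\frac{2t(p+1)}{p+t+1}\,s*(Q_{p+t-1}-Q_{p+t+1}),\qquad
Q_{l-1}-Q_{l+1}\ge\frac2{\pi u}\frac{8(l+1)}{r_{l+3}^6}.
$$

It is therefore enough to verify, for each $\Lambda$,

$$
\frac{16A\epsilon(p+1)}{t_0}\sum_{t=1}^{t_0}\frac t{r_{p+t+3}^6}\ \ge\ D\sum_{\substack{l=p\pm1,\ l\ge1\\ r_l<r_*}}\frac{\gamma_l}{r_l^5}.\tag{33}
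$$

The right side vanishes unless $r_p<t_0$. Since $\gamma_l\le(l+1)^2\bar\mu^2/3$, and $r_{p-1}\ge r_p/2$ for $p\ge2$, it is at most $14D\bar\mu^2p/r_p^4$.

On the left side, keep the terms $t\le\lceil r_p\rceil$, for which $r_{p+t+3}\le6r_p$. They give at least $8A\epsilon p/(6^6t_0r_p^4)$. Equation (33) thus holds if $8(A\epsilon)^2\ge42\cdot6^6D^2\bar\mu^2$, which follows from $\epsilon\ge C_u|\bar\mu|$.

By comparison, $U_p\ge\underline U_p>0$ for $p>r_*$. Equation (15) completes the proof of Eq. (28).

The failure of Eq. (1a) persists at small positive $\beta_{\rm L},\beta_{\rm R}\le\beta$, at fixed $\bar\mu$ and $\bar B$. By Eqs. (13) and (14), $\vartheta_0$ changes by $O(\beta)$ and $\vartheta_{\pm p}$ by $O(\beta/p^3)$. The changes $d_p=\|\delta h_p\|$ then obey $2d_p\le d_{p-1}+d_{p+1}+O(\beta/p^3)$, so $\sup_pd_p\le d_0+O(\beta)$. The contraction in Sec. II B gives $d_0=O(\beta)$. Thus $j_n$ and $\epsilon$ both change by $O(\beta)$, and Eq. (1a) is not sufficient, for any $u$.

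Finally, $f_s=(1+\epsilon)g-\epsilon M$. The same proof therefore applies to spin clogging with $\epsilon\to-\epsilon$ and $|\bar\mu|\to\bar B$, and Eq. (1b) is not sufficient either.

## IV. Coexistence of charge and spin clogging

For $\mu_{\rm L}=B_{\rm L}=0$, the criteria (1a) and (1b) exclude each other. At infinite temperature the exclusion is real, since the two kinds of clogging require opposite signs of $\epsilon$. At low temperatures it fails.

*For every $u>0$, let $\mu_{\rm L}=B_{\rm L}=0$ and fix a sufficiently large $\beta_{\rm L}$. Fix any $\bar\mu_{\rm R}<0$ and $\bar B_{\rm R}>0$. Then, for all sufficiently large $\beta_{\rm R}$, the stationary state has*

$$
n=1,\qquad m=0,\qquad j_n=j_m=0,\qquad j_e>0,\tag{34}
$$

*while $n_0^{\rm R}>n_0^{\rm L}$.*

Consider the charge first. By Eq. (22), $\inf\bar\vartheta_0^{\rm L}>e^{\pi/u}\sup\bar\vartheta_0^{\rm R}$ for large $\beta_{\rm R}$. This implies $n_0^{\rm R}>n_0^{\rm L}$. Equation (4) gives $\int\phi_0=0$, so $\int[\phi_0]_+=\int[\phi_0]_->0$. Hence $J_-^{\rm L}>J_+^{\rm R}$, and charge is clogged.

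For the spin tower we construct a subsolution. Let $S=s*f_s=2s*g-s*f_c$. The function $s*g$ is positive for $\Lambda>0$. By Eqs. (9) and (22), $s*f_c$ is uniformly small when both temperatures are low. We can therefore fix $\beta_{\rm L}$ so large that, for all large $\beta_{\rm R}$,

$$
S\ge S_0>0\ \text{ on }[1,2],\qquad S\ge-S_1s\ \text{ on }\mathbb R .
$$

The second bound follows from Eqs. (3) and (9). The constants $S_0$ and $S_1$ depend only on $u$.

Equation (12) shows that $\bar\vartheta_1^{\rm L},\bar\vartheta_2^{\rm L}\ge c$ for some $c>0$. Let $\omega=cS_0\,s*\mathbf 1_{[1,2]}$ and define

$$
\underline\phi_1=S+\frac c2\,s*\omega,\qquad\underline\phi_2=\frac\omega2,\qquad\underline\phi_p=0\quad(p\ge3).\tag{35}
$$

The subsolution inequalities for $p=1$ and $p\ge3$ hold because $N_2(\underline\phi_2)\ge c\omega/2$.

For $p=2$ we use $(s*s)(\Lambda)=\Lambda/[8u^2\sinh(\pi\Lambda/2u)]$. It shows that $(s*\omega)/s\to\infty$ as $|\Lambda|\to\infty$. Thus $\underline\phi_1\ge0$ outside an interval $[-\Lambda_0,\Lambda_0]$ that does not depend on the right reservoir. Let $\delta_*$ be the maximum of $\bar\vartheta_1^{\rm R}$ on this interval. Then

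$$
N_1(\underline\phi_1)\ge cS_0\mathbf 1_{[1,2]}-S_1\delta_*\,s\,\mathbf 1_{[-\Lambda_0,\Lambda_0]} .
$$

By Eq. (3), $s*(s\mathbf 1_{[-\Lambda_0,\Lambda_0]})$ is bounded by a constant times $\omega$. By Eq. (22), $\delta_*\to0$ as $\beta_{\rm R}\to\infty$. Hence $s*N_1(\underline\phi_1)\ge\omega/2$ for large $\beta_{\rm R}$, which is the inequality for $p=2$.

Comparison now gives $\phi_2\ge\omega/2>0$, and the sign test gives spin clogging. Equation (16) gives $j_e>0$, which completes the proof.

This state violates Eq. (1b), so that criterion is not necessary for any $u$. Physically, the warmer reservoir emits both more holons and more spinons. The two fluxes push the doping and the magnetization away from the junction together. The spinon flux is invisible in $n_0$.

## V. Conclusions

We have studied two issues concerning the stationary state of the Hubbard chain in the partitioning protocol.

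The first is the criterion for clogging. The flux test (19) holds for all couplings, temperatures, and fields. It fixes the threshold at low temperatures for every $u$, where it is Knudsen's condition on $(1-n_0)\sqrt T$. It also fixes the threshold at strong coupling, with an error of the optimal order $1/u$. At infinite temperature, long strings move the weak-bias threshold from $|\bar\mu|=\bar B$ to $|\bar\mu|\sim\bar B^2$. For every $u>0$, each of the density criteria (1a) and (1b) is neither necessary nor sufficient.

The second issue is coexistence. For every $u>0$, a doped and magnetized reservoir can be joined to a warmer symmetric one so that the junction transmits energy but neither charge nor spin.

When the coupling and the temperatures are all of order one, Eq. (19) brackets the threshold but does not determine it. The sharp coefficient in the law $|\bar\mu|\sim\bar B^2$ also remains open.
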